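\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Nearly sharp constants for discrete moments of the derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Riemann hypothesis, we bound the $2k$-th moment of $\zeta'(\rho)$ over the nontrivial zeros, for every real $0<k<2$, with a leading constant in closed form. For $0<k\le1$ the bound exceeds the asymptotic formula conjectured by Hughes, Keating, and O'Connell by at most six percent. We also show that their formula holds, from above and from below, with a relative error that tends to zero as $k\to1$. In this range we thereby sharpen a theorem of Kirila, which gives the order of magnitude. The proof rests on a differential inequality for the Riesz means of $\zeta(s)^k$ at a zero.
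\end{abstract}

\section{Introduction}

Let $\rho$ run over the nontrivial zeros of the Riemann zeta-function, counted with multiplicity. Write $\gamma=\im\rho$, and let $N(T)$ be the number of zeros with $0<\gamma\le T$. This paper concerns the discrete moments
\[
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k},\qquad k>0.
\]
On the Riemann hypothesis (RH), Gonek \cite{Go84} proved that $J_1(T)\sim\frac1{12}(\log T)^3$. Gonek \cite{Go89} and Hejhal \cite{He} predicted that $J_k(T)$ has order $(\log T)^{k(k+2)}$, and Hughes, Keating, and O'Connell \cite{HKO} refined this to
\begin{equation}\label{HKO}
J_k(T)\sim a_kg_k(\log T)^{k(k+2)},
\end{equation}
where
\[
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\ge0}\frac{d_k(p^m)^2}{p^m},
\qquad g_k=\frac{G(k+2)^2}{G(2k+3)}.
\]
Here $d_k(n)$ is the $n$-th Dirichlet coefficient of $\zeta(s)^k$, and $G$ is the Barnes function.

The order of magnitude is known on RH. The lower bound is due to Milinovich and Ng \cite{MiNg} for integers $k$ and to Gao \cite{Gao} for real $k$. Improving on Milinovich \cite{Mi} by means of Harper's method \cite{Ha}, Kirila \cite{Ki} obtained
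\begin{equation}\label{Kirila}
J_k(T)\ll_k(\log T)^{k(k+2)}\qquad(k>0).
\end{equation}
Much less is known about the constant. The proof of \eqref{Kirila} loses a factor of at least $\exp(2ke^{1000k})$ and does not exhibit $a_k$. For $k=2$, Ng \cite{Ng} showed on RH that $J_2(T)$ lies between about $0.2$ and $15$ times the prediction. We know of no bound of comparable quality for any nonintegral $k$. Our first result is the following.

\begin{theorem}\label{T1}
Assume RH, and let $0<k\le1$. For all sufficiently large $T$,
\[
J_k(T)\le1.06\,a_kg_k(\log T)^{k(k+2)}.
\]
\end{theorem}

This comes from a formula valid for $0<k<2$. For $b\ge1$ put $r=k^2+2b+1$ and
\begin{align*}
K_b&=\frac{\Gamma(2b+1)}{\Gamma(b+1)^2\,\Gamma(r+1)},\qquad
A_b=K_b\Big(r-\frac{2k(2b+1)}{b+1}\Big),\\
I_b&=K_b\Big(\frac{br\big((2-k)(r-1)-2\big)}{2(2b-1)}-k\big((2-k)r-2\big)\Big).
\end{align*}
For $y,w\ge0$ let $\Psi(y,w)=(y+w)e^{-w/(y+w)}$, with $\Psi(0,0)=0$.

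\begin{theorem}\label{T2}
Assume RH. Let $0<k<2$, $b\ge1$ and $\alpha=b-k>0$. Then, as $T\to\infty$,
\[
J_k(T)\le\big(U(k,b)+o(1)\big)\,a_k(\log T)^{k(k+2)},
\]
where
\[
U(k,b)=\frac{\Gamma(\alpha+1)^2}{(1-k/2)^{2\alpha}}\,
\Psi\Big(\sqrt{A_b},\sqrt{A_b-I_b/\alpha}\Big)^2.
\]
\end{theorem}

The proof shows that the quantities under the square roots are nonnegative. Here are some values, rounded upwards.
\[
\begin{array}{c|cccccc}
k&1/4&1/2&3/4&5/4&3/2&7/4\\
b&1&1&1&3/2&7/4&2\\\hline
U(k,b)/g_k&1.042&1.050&1.041&1.087&1.186&1.354
\end{array}
\]
For example, RH implies that for large $T$
\[
\sum_{0<\gamma\le T}|\zeta'(\rho)|\le0.4711\,a_{1/2}\,N(T)(\log T)^{5/4},
\]
while \eqref{HKO} predicts the constant $0.4489\ldots$.

Near $k=1$ the method also gives a matching lower bound. Near $k=2$, where $U(k,b)$ becomes large, a variant keeps the constant small. Let $\overline R(k)$ and $\underline R(k)$ be the upper and lower limits of $J_k(T)/\big(a_kg_k(\log T)^{k(k+2)}\big)$ as $T\to\infty$.

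\begin{theorem}\label{T3}
Assume RH.
\begin{enumerate}
\item[(i)] If $\eps=|k-1|>0$ is sufficiently small, then
\[
1-O\big(\eps\log(1/\eps)\big)\le\underline R(k)\le\overline R(k)\le1+O(\eps),
\]
with absolute implied constants.
\item[(ii)] If $\frac32<k<2$, then
\[
\overline R(k)\le\frac{\pi}{e\,g_k}\bigg(4\Big(\sqrt{A_{k+1/2}}+\frac{2k-3}4\sqrt{-2I_{k-1/2}}\Big)^2-2I_{k+1/2}\bigg).
\]
The right-hand side tends to $2.47\ldots$ as $k\to2$.
\end{enumerate}
\end{theorem}

These results fall short of \eqref{HKO}. We do not obtain an asymptotic formula for any new value of $k$, and we do not improve \eqref{Kirila} for $k\ge2$.

The closest precedents concern the continuous moments of $\zeta(\frac12+it)$. On RH, Conrey and Ghosh \cite{CG} gave lower bounds with explicit constants, and Heath-Brown \cite{HB} gave explicit upper bounds for $0<k<2$. From these papers we take the idea of working with the analytic function $\zeta(s)^k$ and with its Dirichlet series up to length almost $T$. A pointwise bound for fractional powers of $|\zeta(\frac12+it)|$ was found by Radziwi\l\l\ \cite{Ra}. Proposition~\ref{P1} below is a half-plane version of Clunie's method for the coefficients of starlike functions \cite{Cl,Po}.

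\section{The idea behind the proof of Theorem~\ref{T2}}

This section is only an outline. Consider the Riesz means
\begin{equation}\label{S}
S_b(x)=\frac1{\Gamma(b+1)}\sum_{n\le x}\frac{d_k(n)}{n^\rho}\Big(\log\frac xn\Big)^b
\end{equation}
as functions of $u=\log(x/T^{k/2})$. Since $\zeta(\rho+z)^k$ behaves like $\zeta'(\rho)^kz^k$ near $z=0$, a suitably smoothed version $c_b(u)$ of $S_b(x)$ has size about $|\zeta'(\rho)|^ku^\alpha/\Gamma(\alpha+1)$ as $u\to\infty$, where $\alpha=b-k$. However, we can average $|S_b(x)|^2$ over the zeros only for $x<T$. The problem is to limit the growth of $c_b$ after that point.

RH makes the real part of $\xi'/\xi$ positive to the right of the critical line. We turn this into the inequality
\[
2\int_{-\infty}^uv|c_b'(v)|^2\,dv\le\alpha|c_b(u)|^2.
\]
Once $u>0$, rapid growth of $c_b$ would make the left-hand side too large. If $k<2$, the point $x=T$ already lies in the region $u>0$. A monotonicity formula then bounds the whole future of $c_b$, and hence $|\zeta'(\rho)|$, by quantities whose averages can be computed asymptotically. No exceptional sets of zeros arise, and this is why the constants are small.

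\section{An inequality at each zero}

From now on we assume RH, fix $0<k<2$, take $T$ large, and put $L=\log T$. Write
\[
\xi(s)=H(s)\zeta(s),\qquad H(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2).
\]
We use the branches of $\log\xi$, $\log H$ and $\log\zeta$ that are real for $s>1$. The first is analytic for $\re s>\frac12$, and the other two are analytic there off the segment $(\frac12,1]$. Also $\log H$ continues to the upper half-plane.

For a zero $\rho=\frac12+i\gamma$ with $T<\gamma\le2T$, set
\[
\lambda=\frac12\log\frac{2\pi T}\gamma-i\Big(\frac\pi4-\frac1T\Big),
\]
so that $\re\lambda>0$. For $\re z>0$ define
\[
f(z)=\exp\Big(k\big(\log\xi(\rho+z)-\log H(\rho)+\lambda z\big)\Big).
\]
Whether or not $\rho$ is simple, we have
\begin{equation}\label{flimit}
\lim_{z\to0^+}z^{-k}|f(z)|=|\zeta'(\rho)|^k.
\end{equation}
By Stirling's formula, $f(z)$ decays exponentially as $|\im z|\to\infty$, uniformly for bounded $\re z$. Hence for real $b$ and $u$ the integral
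\[
c_b(u)=\frac1{2\pi i}\int_{\re z=\sigma}f(z)e^{uz}\frac{dz}{z^{b+1}}
\]
is independent of $\sigma>0$. It is smooth in $u$, and $c_b'=c_{b-1}$. For fixed $T$ we have $c_b(u)\ll_\sigma e^{\sigma u}$ for every $\sigma>0$, and Fourier inversion gives
\begin{equation}\label{laplace}
\frac{f(z)}{z^{b+1}}=\int_{-\infty}^\infty c_b(u)e^{-uz}\,du\qquad(\re z>0).
\end{equation}

\begin{proposition}\label{P1}
For all real $b$ and $u$,
\[
2\int_{-\infty}^uv|c_b'(v)|^2\,dv\le(b-k)|c_b(u)|^2.
\]
\end{proposition}

\begin{proof}
Let $\tilde\gamma$ run over the ordinates of the zeros. The Hadamard product is
\begin{equation}\label{hadamard}
\xi(s)=\xi(\tfrac12)\prod_{\tilde\gamma>0}\Big(1+\frac{(s-\frac12)^2}{\tilde\gamma^2}\Big).
\end{equation}
Thus $F(z)=f(z)z^{-b}$ satisfies
\[
-\frac{F'}F(z)=\frac bz-k\lambda-k\sum_{\tilde\gamma}\frac1{z-i(\tilde\gamma-\gamma)},
\]
where the terms $\pm\tilde\gamma$ are taken together. On $\re z=1$ each such pair is $O(|z+i\gamma|^3/\tilde\gamma^2)$. Together with the decay of $f$, this justifies the termwise integrations below. Put
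\[
h_{\tilde\gamma}(v)=\frac1{2\pi i}\int_{\re z=1}\frac{F(z)e^{vz}}{z-i(\tilde\gamma-\gamma)}\,dz.
\]
Integration by parts gives
\begin{equation}\label{parts}
vc_b'(v)=-\frac1{2\pi i}\int_{\re z=1}F'(z)e^{vz}\,dz
=bc_b(v)-k\lambda c_b'(v)-k\sum_{\tilde\gamma}h_{\tilde\gamma}(v).
\end{equation}
We have $c_b'=h_{\tilde\gamma}'-i(\tilde\gamma-\gamma)h_{\tilde\gamma}$. As $\tilde\gamma-\gamma$ is real, it follows that
\[
2\re\big(\overline{c_b'}\,h_{\tilde\gamma}\big)=\big(|h_{\tilde\gamma}|^2\big)'.
\]
Multiply \eqref{parts} by $2\overline{c_b'(v)}$, take real parts, and integrate. The result is
\[
2\int_{-\infty}^uv|c_b'(v)|^2dv
=b|c_b(u)|^2-2k\re\lambda\int_{-\infty}^u|c_b'(v)|^2dv-k\sum_{\tilde\gamma}|h_{\tilde\gamma}(u)|^2.
\]
Finally $\re\lambda>0$ and $h_\gamma=c_b$. We drop the integral on the right and keep only one term $\tilde\gamma=\gamma$ of the sum.
\end{proof}

\section{Notation and setup}

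Let $N(T,2T)=N(2T)-N(T)$, which is asymptotic to $TL/2\pi$, and put
\[
\cJ=\frac1{a_kL^{k(k+2)}N(T,2T)}\sum_{T<\gamma\le2T}|\zeta'(\rho)|^{2k}.
\]

\begin{proposition}\label{P2}
Under the hypotheses of Theorem~\ref{T2}, $\limsup_{T\to\infty}\cJ\le U(k,b)$.
\end{proposition}

Splitting $(0,T]$ into the intervals $(2^{-j}T,2^{1-j}T]$ shows that
\begin{equation}\label{dyadic}
\liminf_{T\to\infty}\cJ\le g_k\underline R(k)\le g_k\overline R(k)\le\limsup_{T\to\infty}\cJ.
\end{equation}
For the last inequality, note that the zeros below any fixed height are negligible. For the first, keep only $j\le j_0$, and let $j_0\to\infty$ after $T$. Thus Theorem~\ref{T2} follows from Proposition~\ref{P2}.

We regard $f(z)$, $c_b(u)$ and $S_b(x)$ as vectors indexed by the zeros with $T<\gamma\le2T$, and we use the Hilbert norm
\[
\|X\|^2=\frac1{a_kL^{k^2}N(T,2T)}\sum_{T<\gamma\le2T}|X_\rho|^2.
\]
Define
\[
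X_b(v)=L^{-b}c_b(vL),\qquad E_b(v)=2\int_{-\infty}^vt\|X_b'(t)\|^2\,dt.
\]
Then $X_b'=X_{b-1}$, and summing Proposition~\ref{P1} over the zeros gives
\begin{equation}\label{key}
E_b(v)\le(b-k)\|X_b(v)\|^2\qquad(b,v\in\mathbb R).
\end{equation}
For $\sigma>0$ let $\Phi(\sigma)=\sigma^{-2k}\|f(\sigma/L)\|^2$. By \eqref{flimit} and \eqref{laplace},
\begin{equation}\label{Phi}
\cJ=\lim_{\sigma\to0^+}\Phi(\sigma),\qquad
\Phi(\sigma)^{1/2}=\sigma^{b-k+1}\bigg\|\int_{-\infty}^\infty X_b(v)e^{-\sigma v}\,dv\bigg\|.
\end{equation}

\section{Some lemmas}

We begin with the monotonicity formula.

\begin{lemma}\label{growth}
Let $\alpha=b-k>0$ and $v_0>0$, and put
\[
M(v_0)=\Psi\Big(\|X_b(v_0)\|,\sqrt{\|X_b(v_0)\|^2-E_b(v_0)/\alpha}\Big).
\]
Then $\|X_b(v)\|\le(v/v_0)^\alpha M(v_0)$ for all $v\ge v_0$, and
\begin{equation}\label{Jbound}
\cJ\le\Gamma(\alpha+1)^2v_0^{-2\alpha}M(v_0)^2.
\end{equation}
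\end{lemma}

\begin{proof}
Let $\delta>0$, and set
\[
y=\big(\|X_b\|^2+\delta\big)^{1/2},\qquad w=\big(y^2-E_b/\alpha\big)^{1/2}.
\]
By \eqref{key}, both are positive smooth functions of $v$. Let a dot denote differentiation with respect to $\tau=\alpha\log v$. Then $\dot E_b=2\alpha\|\dot X_b\|^2$ and $|\dot y|\le\|\dot X_b\|$, so that $w\dot w\le y\dot y-\dot y^2$. Consequently
\[
\frac d{d\tau}\log\Psi(y,w)=\frac{(y+2w)\dot y+w\dot w}{(y+w)^2}
\le\frac{2(y+w)\dot y-\dot y^2}{(y+w)^2}\le1.
\]
Thus $v^{-\alpha}\Psi(y,w)$ is nonincreasing for $v>0$. The inequality $e^{-t}\ge1-t$ gives $\Psi(y,w)\ge y$, and the first claim follows on letting $\delta\to0$.

Now let $\sigma\to0^+$ in \eqref{Phi}, with $T$ fixed. The integral over $v\le v_0$ stays bounded, so its contribution tends to zero. The range $v\ge v_0$ contributes at most
\[
v_0^{-\alpha}M(v_0)\,\sigma^{\alpha+1}\int_0^\infty v^\alpha e^{-\sigma v}\,dv=\Gamma(\alpha+1)v_0^{-\alpha}M(v_0).\qedhere
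\]
\end{proof}

Next we identify $c_b$ with the Riesz mean \eqref{S} in the range that we need.

\begin{lemma}\label{approx}
Fix $b>0$. There is a $\delta>0$ such that
\[
c_b(u)=S_b(x)+O\big(x^{1/L}T^{-\delta}\big),\qquad x=e^uT^{k/2},
\]
uniformly for $0<x\le T$ and $T<\gamma\le2T$.
\end{lemma}

\begin{proof}
We have $f(z)e^{uz}=\zeta(\rho+z)^kx^zW(z)$, where
\[
\frac1k\log W(z)=\log H(\rho+z)-\log H(\rho)-\Big(\frac12\log\frac\gamma{2\pi}+\frac{i\pi}4-\frac iT\Big)z.
\]
For $|z|\le T^{1/4}$, Stirling's formula gives
\[
\frac{H'}H(\rho+z)=\frac12\log\frac\gamma{2\pi}+\frac{i\pi}4+O\Big(\frac{1+|z|}T\Big),
\]
and hence $W(z)=1+O(T^{-1/2})$. On the whole line $\re z=1/L$, with $t=\gamma+\im z$, it gives
\[
|W(z)|^{1/k}\ll\Big(\frac{1+|t|}T\Big)^{\frac74+\frac1{2L}}e^{-|t|/T}\ll1.
\]
RH implies that $\zeta(\rho+z)\ll_\eps(T+|z|)^\eps$ on this line \cite[\S14.2]{Ti}. Therefore
\[
c_b(u)=\frac1{2\pi i}\int_{\re z=1/L}\zeta(\rho+z)^kx^z\frac{dz}{z^{b+1}}
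+O\Big(x^{1/L}T^\eps\big(T^{-1/2}+T^{-b/4}\big)\Big).
\]
By Cauchy's theorem, applied above and below the cut, this integral differs from the one along $\re z=\frac34$ by the integral around the rectangle
\[
1/L\le\re z\le\tfrac34,\qquad|\im z+\gamma|\le1.
\]
On the boundary of the rectangle we have $\zeta(\rho+z)\ll1$, $|z|\gg T$ and $|x^z|\le x^{1/L}T^{3/4}$. The difference is thus $O(x^{1/L}T^{-1/4})$. On $\re z=\frac34$ we may integrate the Dirichlet series term by term, and this gives $S_b(x)$.
\end{proof}

To average over the zeros we use Gonek's form of Landau's formula \cite{Go93}. For $y,T>1$ it states that
\begin{multline}\label{landau}
\sum_{0<\gamma\le T}y^\rho=-\frac T{2\pi}\Lambda(y)+O\big(y\log(2yT)\log\log(3y)\big)\\
+O\Big(\log y\,\min\Big(T,\frac y{\langle y\rangle}\Big)\Big)
+O\Big(\log(2T)\min\Big(T,\frac1{\log y}\Big)\Big).
\end{multline}
Here $\Lambda$ is the von Mangoldt function, taken to be zero off the integers, and $\langle y\rangle$ is the distance from $y$ to the nearest prime power other than $y$. The following computation is of a standard kind; compare \cite[Lemma 3]{Ng}.

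\begin{lemma}\label{mean}
Fix $b>0$ and $0<\vartheta<1$. Uniformly for $0\le\eta\le\vartheta$, we have $L^{-2b}\|S_b(T^\eta)\|^2=m_b(\eta)+o(1)$, where
\[
m_b(\eta)=\frac{\Gamma(2b+1)}{\Gamma(b+1)^2}\bigg(\frac{\eta^{k^2+2b}}{\Gamma(k^2+2b+1)}
-\frac{2k(2b+1)}{b+1}\,\frac{\eta^{k^2+2b+1}}{\Gamma(k^2+2b+2)}\bigg).
\]
\end{lemma}

\begin{proof}
Put $x=T^\eta$ and $\omega_n=d_k(n)(\log(x/n))^b$ for $n\le x$. On RH,
\[
\sum_{T<\gamma\le2T}\Big|\sum_{n\le x}\frac{\omega_n}{n^\rho}\Big|^2
=N(T,2T)\sum_{n\le x}\frac{\omega_n^2}n
+2\re\sum_{n<m\le x}\frac{\omega_m\omega_n}m\sum_{T<\gamma\le2T}\Big(\frac mn\Big)^\rho.
\]
The error terms in \eqref{landau} contribute
\[
\ll T^\eps\sum_{n<m\le x}\Big(\frac1n+\frac1{n\langle m/n\rangle}+\frac1{m-n}\Big)\ll xT^{2\eps},
\]
which is $O(T)$ for small $\eps$. Indeed, $\langle m/n\rangle$ is at least $1$ if $n\mid m$, and otherwise it is at least the distance from $m/n$ to the nearest integer. So the sum of $1/\langle m/n\rangle$ over $n$ consecutive values of $m$ is $O(n\log2n)$. We are left with
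\begin{equation}\label{mainterms}
N(T,2T)\sum_{n\le x}\frac{\omega_n^2}n-\frac T\pi\sum_{n\ell\le x}\frac{\Lambda(\ell)\omega_n\omega_{n\ell}}{n\ell}.
\end{equation}

The Selberg--Delange theorem \cite[Ch.~II.5]{Te} gives
\[
\sum_{n\le y}\frac{d_k(n)^2}n\sim\frac{a_k(\log y)^{k^2}}{\Gamma(k^2+1)}\qquad(y\to\infty).
\]
By partial summation, for fixed $\nu>0$ and uniformly for $1\le x\le T$,
\begin{equation}\label{SD}
\sum_{n\le x}\frac{d_k(n)^2}n\Big(\log\frac xn\Big)^\nu
=\frac{a_k\Gamma(\nu+1)}{\Gamma(k^2+\nu+1)}(\log x)^{k^2+\nu}+o\big(L^{k^2+\nu}\big).
\end{equation}
With $\nu=2b$ this evaluates the first sum in \eqref{mainterms}.

For the second sum, note that $d_k(p^{j+1})/d_k(p^j)=(k+j)/(j+1)$. As $k<2$, this implies $d_k(np^j)\le(j+1)d_k(n)$. We may therefore discard the terms $\ell=p^j$ with $j\ge2$ at a cost of $O(L^{k^2+2b})$. At the same cost we may replace $d_k(np)$ by $kd_k(n)$, since these agree unless $p\mid n$. Mertens' theorem gives
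\[
\sum_{p\le y}\frac{\log p}p\Big(\log\frac yp\Big)^b=\frac{(\log y)^{b+1}}{b+1}+O(L^b)\qquad(1\le y\le T).
\]
Hence the second sum in \eqref{mainterms} equals
\[
\frac k{b+1}\sum_{n\le x}\frac{d_k(n)^2}n\Big(\log\frac xn\Big)^{2b+1}+O\big(L^{k^2+2b}\big).
\]
The lemma follows from \eqref{SD} with $\nu=2b+1$ and from $T/\pi\sim2N(T,2T)/L$.
\end{proof}

\section{Proof of Proposition~\ref{P2}}

Fix $\vartheta$ with $k/2<\vartheta<1$, and put $v_0=\vartheta-k/2>0$. By Lemmas~\ref{approx} and~\ref{mean}, for each fixed $b>0$,
\begin{equation}\label{norms}
\|X_b(\eta-k/2)\|^2=
\begin{cases}
m_b(\eta)+o(1)&\text{if }0\le\eta\le\vartheta,\\
O(e^{2\eta}T^{-2\delta})&\text{if }\eta<0,
\end{cases}
\end{equation}
uniformly in $\eta$. Suppose that $b>1$. Applying \eqref{norms} to $X_b$ and to $X_b'=X_{b-1}$, we find that as $T\to\infty$
\begin{equation}\label{limits}
\|X_b(v_0)\|^2\to m_b(\vartheta),\qquad
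E_b(v_0)\to\int_0^\vartheta(2\eta-k)m_{b-1}(\eta)\,d\eta.
\end{equation}
Clearly $m_b(1)=A_b$. We also have
\[
\int_0^1\frac{(2\eta-k)\eta^q}{\Gamma(q+1)}\,d\eta=\frac{(2-k)(q+2)-2}{\Gamma(q+3)},\qquad
\frac{\Gamma(2b-1)}{\Gamma(b)^2}=\frac b{2(2b-1)}\,\frac{\Gamma(2b+1)}{\Gamma(b+1)^2}.
\]
Taking $q=r-3$ and $q=r-2$, we see that the integral in \eqref{limits} equals $I_b$ when $\vartheta=1$.

Now let $b>\max(1,k)$. Insert \eqref{limits} in \eqref{Jbound}, let $T\to\infty$, and then let $\vartheta\to1$. This gives $\limsup\cJ\le U(k,b)$. In the same way, \eqref{key} gives $A_b-I_b/\alpha\ge0$. The remaining case $b=1>k$ follows by continuity in $b$. This proves Proposition~\ref{P2}, and with it Theorem~\ref{T2}. \qed

\section{Proof of Theorem~\ref{T1}}

The case $k=1$ is Gonek's theorem, so it suffices to show that $U(k,1)<1.06\,g_k$ for $0<k<1$. The definitions give
\begin{equation}\label{bone}
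A_1=\frac{2(k^2-3k+3)}{\Gamma(k^2+4)},\qquad
(1-k)A_1-I_1=\frac{k(1-k)^2(k^2-2k+2)}{\Gamma(k^2+4)}.
\end{equation}
Write $q=k^2-3k+3$. Then $\log(U(k,1)/g_k)=P(k)+Q(x_k)$, where
\begin{gather*}
P(k)=\log\frac{2q\,\Gamma(2-k)^2}{(1-k/2)^{2-2k}\,\Gamma(k^2+4)\,g_k},\\
Q(x)=2\log(1+x)-\frac{2x}{1+x},\qquad
x_k=\Big(\frac{k(1-k)}2\cdot\frac{k^2-2k+2}q\Big)^{1/2}.
\end{gather*}
We reduce the required inequality to finitely many evaluations.

Let $\psi=\Gamma'/\Gamma$ and
\[
\cG(t)=(\log G)''(t)=\psi(t)+(t-1)\psi'(t)-1.
\]
The function $\cG$ is increasing, since $\cG'(t)=2\sum_{n\ge0}(n+1)(t+n)^{-3}$. We have
\begin{multline*}
P''(k)=\Big[2\psi'(2-k)-\frac2{2-k}-\frac2{(2-k)^2}\Big]+\Big[\frac3{q^2}-\frac2q\Big]\\
-\big[2\psi(k^2+4)+4k^2\psi'(k^2+4)\big]+\big[4\cG(2k+3)-2\cG(k+2)\big].
\end{multline*}
Recall that $t^{-1}+\frac12t^{-2}<\psi'(t)<(t-1)^{-1}$ for $t>1$. The first bracket is therefore at least $-1$, and the second is at least $-\frac13$. For $k\le\frac12$, the third bracket is at most $2\psi(\frac{17}4)+\frac4{13}<3$ and the fourth is at least $2\cG(3)>1.4$. For $k\ge\frac12$, the third is at most $2\psi(5)+1<4.1$ and the fourth is at least $4\cG(4)-2\cG(3)>3$. Hence $P''>-3$ on $[0,1]$. On an interval of length $\frac18$, it follows that $P$ exceeds the larger of its endpoint values by at most $3/512<0.0059$.

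Both $Q$ and the factor $(k^2-2k+2)/q$ are increasing. On each interval $[j/8,(j+1)/8]$ we bound the two factors of $x_k^2$ separately. This gives the following upper bounds, in which the last two rows refer to that interval.
\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\\hline
10^4P(j/8)&0&-20&-64&-111&-147&-163&-153&-105&0\\
10^4x_k^2&370&640&810&893&950&950&840&550&\\
10^4Q(x_k)&293&473&579&628&662&662&597&415&
\end{array}
\]
On every interval we obtain $P(k)+Q(x_k)\le0.0576<\log1.06$. \qed

\section{Proof of Theorem~\ref{T3}}

\subsection{Exponents near $1$}

Let $\eps=|k-1|$ be small and take $b=1+2\eps$, so that $\eps\le\alpha\le3\eps$. In this subsection the implied constants are absolute, and $T$ is large in terms of $k$.

The function $D(k,b)=(b-k)A_b-I_b$ is analytic near $(1,1)$. It vanishes there together with its gradient, by \eqref{bone} and the identity $D(1,b)=K_b\,b(b-1)^2/(b+1)$. Thus $D(k,b)\ll\eps^2$. Take $\vartheta=1-\eps^2$, so that $v_0=\vartheta-k/2\asymp1$. By \eqref{limits},
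\begin{equation}\label{nearone}
\|X_b(v_0)\|^2=\tfrac1{12}+O(\eps),\qquad\alpha\|X_b(v_0)\|^2-E_b(v_0)\ll\eps^2.
\end{equation}
Since $\Psi(y,w)^2=y^2(1+O(w^2/y^2))$, we have $M(v_0)^2=(1+O(\eps))\|X_b(v_0)\|^2$. Now \eqref{Jbound} gives
\begin{equation}\label{upperone}
\cJ\le\tfrac1{12}+O(\eps).
\end{equation}

For the lower bound, we first show that $X_b$ changes slowly after $v_0$. For $v\ge v_0$, we obtain from \eqref{key}, \eqref{nearone} and Lemma~\ref{growth} that
\begin{align*}
E_b(v)-E_b(v_0)&\le\alpha\big(\|X_b(v)\|^2-\|X_b(v_0)\|^2\big)+O(\eps^2)\\
&\le O\Big(\eps^2(v/v_0)^{2\alpha}\big(1+\log(v/v_0)\big)\Big).
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\|X_b(v)-X_b(v_0)\|\le\Big(\frac{E_b(v)-E_b(v_0)}2\log\frac v{v_0}\Big)^{1/2}
\ll\eps\Big(\frac v{v_0}\Big)^\alpha\Big(1+\log\frac v{v_0}\Big).
\]
For $v\le v_0$, \eqref{norms} gives $\|X_b(v)\|\ll e^v$. Hence, for $\eps\le\sigma\le2\eps$,
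\[
\bigg\|\sigma\int_{-\infty}^\infty X_b(v)e^{-\sigma v}\,dv-X_b(v_0)\bigg\|\ll\eps\log(1/\eps).
\]
In this range $\sigma^\alpha=1+O(\eps\log(1/\eps))$, so \eqref{Phi} yields
\[
\Phi(\sigma)=\tfrac1{12}+O\big(\eps\log(1/\eps)\big).
\]

We pass to $\sigma=0$ by convexity. For real $z>0$,
\[
z^{-2k}|f(z)|^2=\Big(\frac{e^{z\re\lambda}}{|H(\rho)|}\cdot\frac{|\xi(\rho+z)|}z\Big)^{2k}.
\]
By \eqref{hadamard}, $|\xi(\rho+z)|/z$ is a limit of positive multiples of finite products of factors $|z+i(\gamma-\tilde\gamma)|$, one factor with $\tilde\gamma=\gamma$ having been cancelled. Each factor is nonnegative, nondecreasing and convex in $z$, and so is $e^{z\re\lambda}$. These properties survive products, limits, and raising to the power $2k\ge1$. Thus $\Phi$ is convex, and
\[
\cJ=\Phi(0^+)\ge2\Phi(\eps)-\Phi(2\eps)\ge\tfrac1{12}-O\big(\eps\log(1/\eps)\big).
\]
Since $g_k=\frac1{12}+O(\eps)$, part (i) follows from this, \eqref{upperone} and \eqref{dyadic}.

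\subsection{Exponents near $2$}

Let $\frac32<k<2$ and $b=k+\frac12$. As before take $k/2<\vartheta<1$ and $v_0=\vartheta-k/2$, so that $0<v_0<\frac14$. Apply \eqref{key} with $b-1$ in place of $b$. As $E_{b-1}$ is nondecreasing for $v>0$, we get
\[
\|X_b'(v)\|^2=\|X_{b-1}(v)\|^2\le-2E_{b-1}(v)\le-2E_{b-1}(v_0)\qquad(v\ge v_0).
\]
It follows that
\[
\|X_b(\tfrac14)\|\le\|X_b(v_0)\|+(\tfrac14-v_0)\sqrt{-2E_{b-1}(v_0)}.
\]
The inequality $e^t\le1+t+t^2$ for $|t|\le1$, with $t=(y-w)/(y+w)$, gives $\Psi(y,w)^2\le(3y^2+w^2)/e$. We now use \eqref{Jbound} at the point $\frac14$, with $\alpha=\frac12$. Since $E_b(\frac14)\ge E_b(v_0)$, this gives
\[
\cJ\le\frac\pi e\Big(4\|X_b(\tfrac14)\|^2-2E_b(v_0)\Big).
\]
As $b-1>1$, \eqref{limits} applies to both $b$ and $b-1$. Let $T\to\infty$ and then $\vartheta\to1$, so that $\frac14-v_0\to(2k-3)/4$. With \eqref{dyadic}, this proves the inequality in (ii). Its limit at $k=2$ is computed from the values
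\[
9!\,g_2=42,\quad 9!\,A_{5/2}=3.414\ldots,\quad 9!\,I_{5/2}=-2.444\ldots,\quad 9!\,I_{3/2}=-61.11\ldots.
\]
This completes the proof. \qed

\end{document}
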